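\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{algorithm2e}
\usepackage{cite}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\widehat{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\begin{document}
\title{Recovering sparse graphs with optimal error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that receives an $n$-vertex graph obtained from an unknown $d$-degenerate graph $G$
by complementing on at most $k$ vertex subsets, runs in time $O(d^2kn^2\log n)$, and
returns a graph that agrees with $G$ on all but $O(dk)$ vertices.
No algorithm can guarantee fewer than $dk$ exceptional vertices.
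The earlier bound, due to Gajarsk\'y and Kr\'al', is exponential in $k$.

The result follows from an algorithm that separates a low rank matrix from a sparse matrix over any field.
We also show that the graphs in a monotone class can be recovered with a bounded number of exceptional vertices
if and only if the class excludes a complete bipartite graph.
In that case, the recovery takes polynomial time and the bound is polynomial in $k$.
\end{abstract}

\section{Introduction}

The problem studied in this paper originates in the first order model checking.
This task is fixed parameter tractable in classes of graphs with bounded maximum degree~\cite{bib-seese},
in classes with bounded expansion~\cite{bib-dkt} and in nowhere-dense classes~\cite{bib-gks}.
One way to transfer such results to dense graphs is to find a sparse graph from which the input was derived.
Gajarsk\'y et al.~\cite{bib-ghlor} did so for first order interpretations of graphs with bounded maximum degree.
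The key step in their argument is to undo a bounded number of complementations on unknown sets of vertices.

Gajarsk\'y and Kr\'al'~\cite{bib-gk} showed that complementations can also be undone in degenerate graphs.
To state their theorem, we need some notation.
A {\em pattern} is a graph $R$ with loops allowed, and its vertices are called {\em nodes}.
Given a graph $G$ and a partition of its vertices into parts indexed by the nodes,
the graph $G^R$ arises by complementing between every two parts with adjacent nodes and
inside every part whose node has a loop.
Two graphs on the same vertex set {\em agree on all but $m$ vertices}
if they become equal after a suitable set of at most $m$ vertices is deleted from both.

\begin{theorem}[Gajarsk\'y and Kr\'al'~\cite{bib-gk}]
\label{thm-gk}
There is an algorithm, fixed parameter with respect to $d$ and $K$, that is given $d$, $K$ and a graph $G^R$,
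where $G$ is $d$-degenerate and $R$ has $K$ nodes, and
finds a graph that agrees with $G$ on all but $4000dK^6$ vertices.
\end{theorem}

Complementations on $k$ subsets correspond to a pattern with up to $2^k$ nodes,
so Theorem~\ref{thm-gk} undoes them with $4000d\cdot 64^k$ exceptional vertices.

The model checking questions behind Theorem~\ref{thm-gk} have since been answered.
The problem is tractable in structurally nowhere-dense classes~\cite{bib-dms} and in all monadically stable classes~\cite{bib-stable}, and
Dreier, Gajarsk\'y and Pilipczuk~\cite{bib-dgp} reversed transductions of classes with bounded expansion in polynomial time.
These results do not supersede Theorem~\ref{thm-gk}:
already the class of $2$-degenerate graphs is not monadically stable, and
the sparse graph built in~\cite{bib-dgp} need not be close to the original one.
Drabik et al.~\cite{bib-drabik} showed that, as far as distances are concerned,
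complementations in $K_{s,s}$-free graphs can be simulated by deleting a few vertices;
their construction starts from the sparse graph and the partition.
We are not aware of any improvement of the bound in Theorem~\ref{thm-gk}.

We determine the best possible bound up to a constant factor, and we do so for a more general operation.
A graph $G'$ is a {\em rank-$k$ perturbation} of a graph $G$ with the same vertex set $V$
if there is a symmetric $V\times V$ matrix $L$ over $\FF_2$ of rank at most $k$ such that
distinct vertices $u$ and $v$ have different adjacency in $G$ and $G'$ exactly when $L_{uv}=1$.
Throughout the paper, $d$ and $k$ are positive integers.

\begin{theorem}
\label{thm-main}
There is a deterministic algorithm that is given $d$, $k$ and
a rank-$k$ perturbation of an unknown $n$-vertex $d$-degenerate graph $G$,
runs in time $O(d^2kn^2\log n)$, and
finds a graph that agrees with $G$ on all but $800(d+1)k$ vertices.
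\end{theorem}

Complementing on a set with characteristic vector $x$ corresponds to the matrix $xx^T$, which has rank at most one.
Applying a $K$-node pattern corresponds to a matrix with at most $K$ distinct rows.
Hence, we obtain the following.

\begin{corollary}
\label{cor-main}
A $d$-degenerate graph can be recovered in polynomial time
on all but $800(d+1)K$ vertices after a $K$-node pattern is applied to it, and
on all but $800(d+1)k$ vertices after it is complemented on $k$ subsets.
\end{corollary}

Proposition~\ref{prop-lower} shows that these bounds cannot be lowered below $d(K-1)$ and $dk$, respectively,
even if the running time is unrestricted.
At the cost of a larger constant, the algorithm need not know $k$, and
its output can be made $O(d)$-degenerate (Proposition~\ref{prop-nok}).

The proof of Theorem~\ref{thm-gk} looks for vertices with similar neighborhoods and identifies the parts one by one.
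Since $k$ complementations can create $2^k$ parts, we work with ranks instead.
A {\em line} of a matrix is a row or a column, and
a matrix is {\em $d$-sparse} if, for every $x$, each submatrix with $x$ lines has at most $dx$ non-zero entries.
We derive Theorem~\ref{thm-main} from the next result.

\begin{theorem}
\label{thm-matrix}
Let $\FF$ be a field.
There is a deterministic algorithm that is given $d$, $k$ and an $n\times n$ matrix $M=L+S$ over $\FF$,
where $L$ has rank at most $k$ and $S$ is $d$-sparse,
performs $O(d^2kn^2\log n)$ arithmetic operations, and
finds a matrix that is equal to $L$ outside a set of at most $800dk$ lines.
\end{theorem}

Over the reals, the separation of a low rank matrix from a sparse one is well studied, see e.g.~\cite{bib-cspw,bib-hkz}.
Those results use convex relaxations and recover $L$ exactly, provided that $L$ is incoherent.
Theorem~\ref{thm-matrix} assumes nothing about $L$ except its rank, and so it must allow exceptional lines.

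Our second main result removes the assumption of bounded degeneracy.
A graph is {\em $F$-free} if it has no subgraph isomorphic to $F$.

\begin{theorem}
\label{thm-free}
Fix a graph $F$ with at least one edge and a real $\alpha\in[0,1)$ such that
$F$-free graphs with $x$ vertices have $O(x^{1+\alpha})$ edges.
There is a deterministic polynomial time algorithm that is given $k$ and
a rank-$k$ perturbation of an unknown $F$-free graph $G$, and
finds a graph that agrees with $G$ on all but $O(k^{1/(1-\alpha)})$ vertices.
\end{theorem}

In Section~\ref{sec-free}, we deduce the bounds $O(k^{1+\varepsilon})$ for nowhere-dense classes and $O(k^s)$ for $K_{s,s}$-free graphs.
We also show that the latter exponent must be $\Omega(s/\log s)$, and
that recovery is impossible in monotone classes containing all complete bipartite graphs.

\section{Preliminaries}
\label{sec-prelim}

We now fix the notation and translate the recovery problem to matrices.
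All graphs other than patterns are simple.
A graph is {\em $d$-degenerate} if it has a vertex order in which no vertex has more than $d$ earlier neighbors.
A class of graphs is {\em monotone} if it is closed under subgraphs.

Let $P$ be a matrix.
We write $P[A,B]$ for the submatrix with rows $A$ and columns $B$, and
$P\setminus Z$ for the submatrix obtained by deleting the lines in a set $Z$.
A row and a column are different lines even if they have the same index.
A {\em cover} of $P$ is a set of lines containing all its non-zero entries, and
$\tau(P)$ is the minimum size of a cover.
By K\H{o}nig's theorem, $P$ has $\tau(P)$ non-zero entries no two of which share a line.
We say that $P$ is {\em $(d,N)$-sparse}
if each submatrix with $x\le N$ lines has at most $dx$ non-zero entries.
In running times, we count field operations and operations with $O(\log n)$-bit integers.

\begin{proposition}
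\label{prop-translate}
Let $G'$ be a rank-$k$ perturbation of $G$ witnessed by a matrix $L$,
let $M$ be the adjacency matrix of $G'$ over $\FF_2$, and let $S=M-L$.
\begin{itemize}
\item If $G$ is $d$-degenerate, then $S$ is $(d+1)$-sparse.
\item Let $\LL$ be a matrix with the same lines as $M$.
      Let $H$ be the graph in which distinct vertices $u$ and $v$ are adjacent
      if the entries of $M-\LL$ at $(u,v)$ and $(v,u)$ are both non-zero.
      Then $H$ and $G$ agree on all but $\tau(L-\LL)$ vertices.
\end{itemize}
\end{proposition}

\begin{proof}
Outside the diagonal, $S$ is the adjacency matrix of $G$.
Take an order witnessing that $G$ is $d$-degenerate.
Charge a non-zero entry of $S$ at $(u,v)$ to the column $v$ if $v$ comes after $u$, and to the row $u$ otherwise.
Each line is charged at most $d+1$ times, which gives the first claim.
For the second, delete the vertices indexing the lines of a minimum cover of $L-\LL$.
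The matrices $M-\LL$ and $S$ coincide on the remaining vertices.
\end{proof}

\section{Recovering degenerate graphs}
\label{sec-degen}

In this section, we prove Theorems~\ref{thm-main} and~\ref{thm-matrix}.
The algorithm maintains an approximation $\LL$ of $L$ and halves an upper bound on $\tau(L-\LL)$ in each round.
A round has two steps.
We first find a set $Z$ of lines, of size comparable to $\tau(L-\LL)$, outside which $\LL$ is almost correct.
We then recompute the lines of $Z$ from the input matrix, in such a way that few of them can be wrong.
The lemmas of the next subsection are used in the first step.

\subsection{Structural results}

The first lemma says that a matrix that both has low rank and is sparse has a small cover.
It rests on the known fact that sparse matrices with non-zero diagonal have large rank, see e.g.~\cite{bib-grw}.
We include a proof giving the constant that we need.

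\begin{lemma}
\label{lm-cover}
Let $c$ and $r$ be positive integers, let $\mu=cr+1$, and let $P$ be a matrix of rank at most $r$.
If each $\mu\times\mu$ submatrix of $P$ has at most $c\mu$ non-zero entries, then $\tau(P)\le cr$.
\end{lemma}

\begin{proof}
Suppose that $\tau(P)\ge\mu$.
After permuting its columns, $P$ has a $\mu\times\mu$ submatrix $Q$ with no zero on the diagonal.
Let $w_i$ be the number of non-zero entries in the $i$-th row of $Q$.
Order $\{1,\ldots,\mu\}$ uniformly at random, and
select $i$ if it is the first of the $w_i$ indices $j$ with $Q_{ij}\not=0$.
The selected indices induce a triangular submatrix with non-zero diagonal, so there are at most $r$ of them.
Taking the expectation and using the Cauchy--Schwarz inequality, we get
$$r\ge\sum_{i=1}^{\mu}\frac{1}{w_i}\ge\frac{\mu^2}{w_1+\cdots+w_{\mu}}\ge\frac{\mu}{c}>r\;\mbox{,}$$
which is impossible.
\end{proof}

To apply Lemma~\ref{lm-cover} to $L-\LL=(M-\LL)-S$, we need $\LL$ to have low rank and $M-\LL$ to be sparse.
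The next two lemmas enforce these properties by deleting lines.
The groups in the first of them serve only to reduce the running time.

\begin{lemma}
\label{lm-rank}
Let $P$ be an $n\times n$ matrix whose columns are split into $g\le n$ groups, each of size at most $\lceil n/g\rceil$.
Given $k$, we can find in time $O((k+|Z|/g)n^2)$ a set $Z$ of lines such that
\begin{itemize}
\item each group of columns has rank less than $2k$ in $P\setminus Z$, and
\item $|Z|\le 4|Z\cap X|$ for every set $X$ of lines such that $P\setminus X$ has rank at most $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $Z=\emptyset$ and process the groups in turn.
While the current group has rank at least $2k$ in $P\setminus Z$,
find an invertible $2k\times 2k$ submatrix in it and add its $4k$ lines to $Z$.
Deleting a line lowers the rank by at most one, so at least $k$ of these $4k$ lines belong to $X$.
This gives both properties.
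We run Gaussian elimination $g+|Z|/(4k)$ times.
Each run is stopped after at most $2k$ pivots and takes time $O(kn^2/g)$.
\end{proof}

Bicriteria approximations like the next one are known~\cite{bib-rounding,bib-cck}.
We give a proof by the local ratio method since we need quadratic running time.

\begin{lemma}
\label{lm-density}
Given $d$ and a matrix $P$ with at most $n$ rows and at most $n$ columns,
we can find in time $O(n^2)$ a set $Z$ of lines such that
\begin{itemize}
\item $P\setminus Z$ is $4d$-sparse, and
\item $|Z|\le 4|X|$ for every set $X$ of lines such that $P\setminus X$ is $d$-sparse.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the bipartite graph whose vertices are the lines and whose edges are the non-zero entries.
Give each vertex load zero, and set $T=9n^2$ and $Z=\emptyset$.
As long as some vertex is left, perform the first applicable of the following steps;
degrees always refer to the current graph.
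\begin{enumerate}
\item Delete a vertex of degree less than $4d$.
\item Delete a vertex with load at least $T$ and add it to $Z$.
\item Increase the load of each remaining vertex by its degree.
\end{enumerate}
A maximal run of steps of the third kind can be simulated in time $O(n)$,
since its length is determined by the current loads and degrees.
There are at most $2n$ deletions, so the total time is $O(n^2)$.
Each vertex outside $Z$ has fewer than $4d$ neighbors deleted after it.
Hence, $P\setminus Z$ is $4d$-sparse.

Let $X$ be as in the statement.
Consider a step of the third kind in a graph with $x$ vertices and $e$ edges.
Since all degrees are at least $4d$, we have $dx\le e/2$.
At most $dx$ edges avoid $X$.
So, the total load grows by $2e$, while the total load of $X$ grows by at least $e/2$.
No load ever exceeds $T+n$, and each vertex of $Z$ ends with load at least $T$.
It follows that $T|Z|\le 4|X|(T+n)$.
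Since $4|X|n\le 8n^2<T$, we obtain $|Z|<4|X|+1$, as required.
\end{proof}

\subsection{Algorithm}

The second step of a round is based on Algorithm~\ref{alg-columns}.
It keeps a set $B$ of columns and $t$ disjoint sets $A_1,\ldots,A_t$ of rows such that each matrix $M[A_a,B]$ is invertible.
Each $A_a$ is used to predict a new column from the columns of $B$,
as in information set decoding~\cite{bib-prange}.
If all $t$ predictions are poor, then the column extends all $t$ invertible matrices at once.
If their order reaches $2k$, then $S$ must have many non-zero entries in the columns of $B$.
These columns are discarded and the algorithm starts again.
We call an iteration of the outer loop a {\em phase}, and we say that it {\em fails} if it ends with $|B|=2k$.

\begin{algorithm}[ht]
{\bf Input:} a matrix $M$ with rows $I$ and columns $J$, integers $k$ and $t$\\
{\bf Output:} an $I\times J$ matrix $P$\\
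$Y:=\emptyset$\;
\Repeat{$|B|<2k$}{
  $P:=0$, $B:=\emptyset$, and $A_a:=\emptyset$ for $a=1,\ldots,t$\;
  \For{each $j\in J\setminus Y$, as long as $|B|<2k$,}{
    $A:=A_1\cup\cdots\cup A_t$\;
    $p_a:=M[I,B]\,M[A_a,B]^{-1}M[A_a,j]$ for $a=1,\ldots,t$ (zero if $B=\emptyset$)\;
    \eIf{some $p_a$ differs from $M[I,j]$ in fewer than $t$ rows of $I\setminus A$}{
      $P[I,j]:=p_a$\;
      }{
      choose distinct $i_1,\ldots,i_t\in I\setminus A$ with $p_a(i_a)\not=M_{i_aj}$ for all $a$\;
      add $i_a$ to $A_a$ for $a=1,\ldots,t$, and add $j$ to $B$\;
      $P[I,j]:=M[I,j]$\;
      }
    }
  \If{$|B|=2k$}{$Y:=Y\cup B$\;}
  }
output $P$.\\
\caption{Approximating most columns of a matrix by a low rank matrix.}
\label{alg-columns}
\end{algorithm}

\begin{lemma}
\label{lm-columns}
Algorithm~\ref{alg-columns} is well defined and terminates on every input.
Its output $P$ has rank less than $2k$, and there is a set $A$ of fewer than $2kt$ rows such that
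each column of $(M-P)[I\setminus A,J\setminus Y]$ has fewer than $t$ non-zero entries.
Moreover, if $M=L+S$ and $L$ has rank at most $k$,
then $S[I,B]$ has at least $kt$ non-zero entries at the end of each failed phase.
\end{lemma}

\begin{proof}
In the else branch, there are at least $t$ candidates for each $i_a$,
so distinct rows $i_1,\ldots,i_t$ can be chosen greedily.
The sets $A_a$ remain disjoint.
By the Schur complement formula, the determinant of $M[A_a,B]$ is multiplied, up to sign, by $M_{i_aj}-p_a(i_a)\not=0$.
Hence, all matrices $M[A_a,B]$ remain invertible.
Each failed phase adds $2k$ new columns to $Y$, so the algorithm terminates.

Consider the last phase, and let $B$ and $A=A_1\cup\cdots\cup A_t$ be the sets at its end.
We have $|B|<2k$ and $|A|=t|B|<2kt$.
These sets only grow during the phase.
So, each column of $P$ lies in the span of the columns of $M[I,B]$, and
each column outside $Y$ differs from the corresponding column of $M$ in fewer than $t$ rows outside $A$.

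At the end of a failed phase, $M[A_a,B]$ has rank $2k$ for each $a$.
Hence, $S[A_a,B]$ has rank at least $k$, and so it has at least $k$ non-zero entries.
The last claim follows since the sets $A_a$ are disjoint.
\end{proof}

The next lemma is the core of the proof.
It shows that the lines of $Z$ can be recomputed at the cost of an error that is only a small fraction of $|Z|$, plus an additive term.
We assume sparsity only for small submatrices, as this is needed in Section~\ref{sec-free}.

\begin{lemma}
\label{lm-repair}
Let $q\ge 2$, $1\le g\le n$ and $N\ge(10q+16)dk$ be integers.
Let $M=L+S$ be an $n\times n$ matrix, where $L$ has rank at most $k$ and $S$ is $(d,2N)$-sparse.
Given $M$, $d$, $k$, $q$, $g$, a matrix $\LL$ and a set $Z$ of at most $N$ lines,
we can find in time $O(qd(k+|Z|/g)n^2)$ a matrix $\LL'$ such that
$$\tau(L-\LL')\le\tau((L-\LL)\setminus Z)+\frac{|Z|}{q}+2(10q+16)dkg\;\mbox{.}$$
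\end{lemma}

\begin{proof}
Let $I$ be the set of rows in $Z$, let $J$ be the set of all columns, and set $t=2(q+1)d$.
Split $J$ into groups $J_1,\ldots,J_g$ of size at most $\lceil n/g\rceil$.
Apply Algorithm~\ref{alg-columns} to each matrix $M[I,J_b]$, and
let $P$ be the $I\times J$ matrix formed by the $g$ outputs.
We claim that
\begin{equation}
\tau(L[I,J]-P)\le\frac{|I|}{q}+(10q+16)dkg\;\mbox{.}
\label{eq-strip}
\end{equation}

Let $Y$ be the set of all columns discarded in the $g$ runs.
By Lemma~\ref{lm-columns}, $Y$ is a disjoint union of sets $B$ of size $2k$ such that
$S[I,B]$ has at least $kt=(q+1)d|B|$ non-zero entries.
Suppose that $|Y|>|I|/q$.
Then some of these sets have a union $Y'$ with $|I|/q<|Y'|\le|I|/q+2k$.
The matrix $S[I,Y']$ has at most $3N/2+2k\le 2N$ lines, and so
$$(q+1)d|Y'|\le d(|I|+|Y'|)\;\mbox{.}$$
This gives $|Y'|\le|I|/q$, a contradiction.
We conclude that $|Y|\le|I|/q$.

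Fix a group $J_b$, and let $A$ be the set of rows from Lemma~\ref{lm-columns}; note that $|A|\le(4q+4)dk$.
Restrict all matrices to the rows $I\setminus A$ and the columns $J_b\setminus Y$.
The matrix $L-P=(M-P)-S$ then has rank at most $3k$.
For $\mu\le N$, each of its $\mu\times\mu$ submatrices has at most $t\mu+2d\mu=(2q+4)d\mu$ non-zero entries.
Since $(6q+12)dk+1\le N$, Lemma~\ref{lm-cover} yields a cover of size at most $(6q+12)dk$.
Together with $A$, this accounts for at most $(10q+16)dk$ lines for each group.
Adding the columns of $Y$ proves~\eqref{eq-strip}.

Replace the rows of $\LL$ in $Z$ by those of $P$.
Then recompute the columns in $Z$ in the same way, working with the transposed matrices, and let $\LL'$ be the result.
Every entry of $\LL'$ comes from $\LL\setminus Z$ or from one of the two recomputed matrices.
So, the bound on $\tau(L-\LL')$ follows from two applications of~\eqref{eq-strip}.

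It remains to bound the time.
We store the inverses of the matrices $M[A_a,B]$ and update each in time $O(|B|^2)$ when $B$ grows.
Since $|B|\le\min\{2k,n\}$, one column is processed in time $O(tkn)$, and one phase takes time $O(tkn^2/g)$.
The $g$ runs have $g+|Y|/(2k)\le g+|Z|/k$ phases in total, and the same bounds hold for the transposed matrices.
\end{proof}

The two steps are combined in Algorithm~\ref{alg-main}.

\begin{algorithm}[ht]
{\bf Input:} an $n\times n$ matrix $M$, integers $d$ and $k$\\
{\bf Output:} an $n\times n$ matrix $\LL$\\
$\LL:=0$\;
$g:=2^{\lceil\log_2 n\rceil}$\;
\While{$g>1$}{
  $g:=g/2$\;
  $Z_1:=$ the set from Lemma~\ref{lm-rank} for $\LL$ with $g$ groups\;
  $Z_2:=$ the set from Lemma~\ref{lm-density} for $(M-\LL)\setminus Z_1$\;
  $\LL:=$ the matrix from Lemma~\ref{lm-repair} for $Z=Z_1\cup Z_2$, $q=16$ and $g$\;
  }
output $\LL$.\\
\caption{Separating a low rank matrix from a sparse matrix.}
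\label{alg-main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm-matrix}.]
We show that $\tau(L-\LL)\le 800dkg$ whenever Algorithm~\ref{alg-main} tests the condition of its loop.
This holds initially since $\tau(L)\le n\le g$, and it gives the theorem when $g=1$.

Consider one round after $g$ has been halved; note that $g\le n$.
Let $X$ be a cover of $L-\LL$ of size at most $1600dkg$.
The matrix $\LL\setminus X=L\setminus X$ has rank at most $k$, and
the matrix $(M-\LL)\setminus X=S\setminus X$ is $d$-sparse.
By Lemmas~\ref{lm-rank} and~\ref{lm-density}, the set $Z=Z_1\cup Z_2$ satisfies
$$|Z|\le 4|X\cap Z_1|+4|X\setminus Z_1|=4|X|\le 6400dkg\;\mbox{.}$$
Each of the $g$ groups of columns of $(L-\LL)\setminus Z$ has rank at most $3k$.
Moreover, this matrix is $5d$-sparse,
being the difference of the $4d$-sparse matrix $(M-\LL)\setminus Z$ and the $d$-sparse matrix $S\setminus Z$.
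Applying Lemma~\ref{lm-cover} with $c=10d$ and $r=3k$ to each group, we get
\begin{equation}
\tau((L-\LL)\setminus Z)\le 30dkg\;\mbox{.}
\label{eq-outside}
\end{equation}
Lemma~\ref{lm-repair} applies with $N=6400dkg$.
So, the matrix $\LL$ at the end of the round satisfies
$$\tau(L-\LL)\le 30dkg+400dkg+352dkg\le 800dkg\;\mbox{.}$$

Since $|Z|/g=O(dk)$, each round takes time $O(d^2kn^2)$, and there are $\lceil\log_2 n\rceil$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}.]
Let $M$, $L$ and $S$ be as in Proposition~\ref{prop-translate}; the matrix $S$ is $(d+1)$-sparse.
Theorem~\ref{thm-matrix} over $\FF_2$ provides a matrix $\LL$ with $\tau(L-\LL)\le 800(d+1)k$.
Output the graph $H$ from Proposition~\ref{prop-translate}.
\end{proof}

The quality of the output can be certified without knowing $G$.
This leads to the following variant of Theorem~\ref{thm-main}.

\begin{proposition}
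\label{prop-nok}
There is a deterministic polynomial time algorithm that is given $d$ and
a rank-$k$ perturbation of a $d$-degenerate graph $G$, but not $k$, and
finds an $8(d+1)$-degenerate graph that agrees with $G$ on all but $3230(d+1)k$ vertices.
\end{proposition}

\begin{proof}
We may assume that $d,k\le n$.
Let $M$ and $L$ be as above, and set $D=d+1$.
For $k'=1,2,\ldots$, run Algorithm~\ref{alg-main} with parameters $D$ and $k'$;
it takes polynomial time on every input.
For its output $\LL$, compute $Z=Z_1\cup Z_2$ once more with $g=1$, and stop if $|Z|\le 3200Dk'$.
By the proof of Theorem~\ref{thm-matrix}, we stop at some $k'\le k$.

The matrix $\LL\setminus Z$ has rank less than $2k$ and $(M-\LL)\setminus Z$ is $4D$-sparse,
because the first properties in Lemmas~\ref{lm-rank} and~\ref{lm-density} hold unconditionally.
As in~\eqref{eq-outside}, we get $\tau((L-\LL)\setminus Z)\le 30Dk$.
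Replace the lines of $\LL$ in $Z$ by those of $M$.
Now $\tau(L-\LL)\le 3230Dk$ and the whole matrix $M-\LL$ is $4D$-sparse.
Output the graph $H$ from Proposition~\ref{prop-translate}.
Any $x$ vertices of $H$ index $2x$ lines and each edge corresponds to two non-zero entries,
so these vertices span at most $4Dx$ edges.
Hence, $H$ is $8D$-degenerate.
\end{proof}

We finish this section by showing that the number of exceptional vertices is optimal up to a constant factor.

\begin{proposition}
\label{prop-lower}
Suppose that an algorithm recovers every $d$-degenerate graph on all but $m$ vertices
after the graph is complemented on $k$ subsets.
Then $m\ge dk$.
The same holds for patterns with $k+1$ nodes.
\end{proposition}

\begin{proof}
Suppose that $m<dk$, and let $H$ be the output for the edgeless graph $E$ with $(2d+1)k$ vertices.
The original graph can be $E$ itself, complemented on $k$ single vertices.
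So, deleting a set $U$ of at most $m$ vertices makes $H$ edgeless.
The original graph can also be a graph $G$ that consists of $k$ disjoint copies of $K_{d+1}$ avoiding $U$ and of isolated vertices.
To make $G$ and $H$ equal, we must delete $d$ vertices from each copy, which contradicts $m<dk$.
In both cases, the complementations are realized by the pattern with $k$ nodes with loops, one node without a loop and no other edges.
\end{proof}

\section{Recovering graphs with a forbidden subgraph}
\label{sec-free}

We now prove Theorem~\ref{thm-free} and discuss its consequences.
Lemma~\ref{lm-repair} depends only on the density of submatrices of size comparable to the current error, and
this density drops together with the error.
So, only Lemma~\ref{lm-density} needs to be replaced.

\begin{proof}[Proof of Theorem~\ref{thm-free}.]
Let $f\ge 2$ be the number of vertices of $F$.
Fix $c>0$ such that $F$-free graphs with at most $x$ vertices have at most $cx^{1+\alpha}$ edges.
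For a positive integer $m$, set
$$N=2fm\qquad\mbox{and}\qquad d=\left\lceil 2c(2N)^{\alpha}\right\rceil+1\;\mbox{.}$$
Since $d=O(m^{\alpha})$, there is an integer $m_0=O(k^{1/(1-\alpha)})$ such that every $m\ge m_0$ satisfies
\begin{equation}
(160f+44)dk\le m/4\;\mbox{.}
\label{eq-threshold}
\end{equation}

Let $V$ be the vertex set of $G$, let $n=|V|$, and let $M$, $L$ and $S$ be as in Proposition~\ref{prop-translate}.
For a submatrix $P$ of a $V\times V$ matrix,
let $\Gamma(P)$ be the graph on $V$ in which distinct vertices $u$ and $v$ are adjacent
if $P$ has a non-zero entry at $(u,v)$ or at $(v,u)$.
If $\Gamma(P)$ is $F$-free, then a submatrix of $P$ with $x$ lines has at most $2cx^{1+\alpha}+x$ non-zero entries,
and so $P$ is $(d,2N)$-sparse.
In particular, this applies to $S$ since $\Gamma(S)=G$.

Suppose that $m\ge m_0$ and that we have a matrix $\LL$ such that $L-\LL$ has a cover $X$ of size at most $m$.
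We show how to find $\LL'$ with $\tau(L-\LL')\le m/2$.
Start with the set $Z$ given by Lemma~\ref{lm-rank} for $\LL$ with $g=1$.
While $\Gamma((M-\LL)\setminus Z)$ contains a copy of $F$,
add to $Z$ all rows and columns indexed by the vertices of this copy.
Each such step adds at most $2f$ lines.
At least one of the new lines belongs to $X$,
since otherwise the entries that give the edges of the copy would be entries of $S$, and $G$ would contain $F$.
Hence, the final set satisfies $|Z|\le 2f|Z\cap X|\le N$.

The matrix $(L-\LL)\setminus Z$ has rank at most $3k$, and it is the difference of two $(d,2N)$-sparse matrices.
So, for $\mu\le N$, each of its $\mu\times\mu$ submatrices has at most $4d\mu$ non-zero entries.
By~\eqref{eq-threshold}, we have $N\ge 12dk+1$, and Lemma~\ref{lm-cover} gives $\tau((L-\LL)\setminus Z)\le 12dk$.
We also have $N\ge(80f+16)dk$.
Hence, Lemma~\ref{lm-repair} with $q=8f$ and $g=1$ provides $\LL'$ with
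$$\tau(L-\LL')\le 12dk+\frac{N}{8f}+2(80f+16)dk=\frac{m}{4}+(160f+44)dk\le\frac{m}{2}\;\mbox{.}$$

The algorithm starts with $\LL=0$ and $m=2^im_0$, where $i\ge 0$ is the least integer with $2^im_0\ge n$.
After $i$ rounds, we have $\tau(L-\LL)\le m_0$, and we output the graph from Proposition~\ref{prop-translate}.
Copies of $F$ are found by exhaustive search, so the running time is $n^{O(f)}$.
\end{proof}

\begin{corollary}
\label{cor-classes}
Let $\GG$ be a monotone class of graphs.
\begin{itemize}
\item If $K_{s,s}\not\in\GG$, then the graphs of $\GG$ can be recovered from their rank-$k$ perturbations
      in polynomial time on all but $O(k^s)$ vertices.
\item If $\GG$ is nowhere-dense, then the same holds with $O(k^{1+\varepsilon})$ vertices for every fixed $\varepsilon>0$.
\item If $K_{s,s}\in\GG$ for every $s$, then no algorithm recovers the graphs of $\GG$
      on all but a bounded number of vertices after three complementations.
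\end{itemize}
\end{corollary}

\begin{proof}
By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{bib-kst},
$K_{s,s}$-free graphs with $x$ vertices have $O(x^{2-1/s})$ edges.
The first claim is thus Theorem~\ref{thm-free} with $\alpha=1-1/s$.

Let $K_s^{(p)}$ be obtained from $K_s$ by replacing each edge with a path of length $p$.
If $\GG$ is nowhere-dense, then for every $p$ there is $s$ such that all graphs of $\GG$ are $K_s^{(p)}$-free~\cite{bib-sparsity}.
Jiang and Seiver~\cite{bib-js} proved that, for even $p$, $K_s^{(p)}$-free graphs with $x$ vertices have $O(x^{1+16/p})$ edges.
The second claim follows by taking $p$ large.

For the third claim, note that complementing on $A$, $B$ and $A\cup B$, where $A$ and $B$ are disjoint,
changes exactly the pairs between $A$ and $B$.
So, the edgeless graph on $2s$ vertices can arise both from itself and from $K_{s,s}$.
If the output agrees with each of them on all but $m$ vertices, then $K_{s,s}$ has a vertex cover of size at most $2m$, and so $m\ge s/2$.
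\end{proof}

The exponent in the first claim is optimal up to a factor $O(\log s)$.
The construction below uses point-hyperplane incidences on subspace evasive sets,
a known source of $K_{s,s}$-free graphs (see e.g.~\cite{bib-mst}),
together with the classical bound on the binary rank of such incidence matrices.

\begin{proposition}
\label{prop-biclique}
Let $s$ be a positive multiple of four, and let $k=4s^h$ for an integer $h\ge 1$.
If an algorithm recovers every $K_{s,s}$-free graph on all but $m$ vertices
after the graph is complemented on at most $k$ subsets, then
$$m\ge\frac{1}{2}\left(\frac{k}{4}\right)^{s/(4\log_2 s)}\;\mbox{.}$$
\end{proposition}

\begin{proof}
Set $Q=2^h$ and $n=Q^{s/4}=(k/4)^{s/(4\log_2 s)}$.
Choose vectors $x_1,\ldots,x_n\in\FF_Q^s$ independently and uniformly at random.
If $s$ of them span a space of dimension at most $s/2$, then some $s/2$ of these $s$ vectors span the other $s/2$.
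The probability that this happens for some $s$ indices is at most
$$\binom{n}{s}\binom{s}{s/2}Q^{-s^2/4}<n^sQ^{-s^2/4}=1\;\mbox{.}$$
So, we can fix the vectors in such a way that any $s$ of them span a space of dimension greater than $s/2$.

Let $\omega$ be a non-degenerate alternating bilinear form on $\FF_Q^s$.
Let $G$ be the bipartite graph with vertices $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$
in which $a_i$ and $b_j$ are adjacent if $\omega(x_i,x_j)=0$.
The edges $a_ib_i$ form a perfect matching.
The graph $G$ is $K_{s,s}$-free since two subspaces of dimension greater than $s/2$ cannot be orthogonal.

The biadjacency matrix of $G$ has entries
$$1-\omega(x_i,x_j)^{Q-1}=1-\prod_{e=0}^{h-1}\omega(x_i,x_j)^{2^e}\;\mbox{.}$$
Squaring is an automorphism of $\FF_Q$, so each of the $h$ factors defines a matrix of rank at most $s$.
Their entrywise product has rank at most $s^h$.
Hence, the biadjacency matrix has rank at most $s^h+1$ over $\FF_Q$, and so over $\FF_2$.
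Writing it as a sum of matrices of rank one,
we see that $3(s^h+1)\le k$ complementations turn $G$ into the edgeless graph.
As in the proof of Corollary~\ref{cor-classes}, $G$ must have a vertex cover of size at most $2m$, and so $m\ge n/2$.
\end{proof}

\section{Conclusion}
\label{sec-concl}

For $d$-degenerate graphs, the optimal number of exceptional vertices is $\Theta(dk)$ for $k$ complementations and
$\Theta(dK)$ for patterns with $K\ge 2$ nodes.
For fixed $d$ and $k$, it is attained in time almost linear in the size of the adjacency matrix.
We have not tried to optimize the multiplicative constant.

For $K_{s,s}$-free graphs, our results are less complete in two respects.
First, Corollary~\ref{cor-classes} and Proposition~\ref{prop-biclique} only place the optimal exponent of $k$ between $\Omega(s/\log s)$ and $s$.
Second, our algorithm runs in time $n^{O(s)}$ because it searches for copies of $K_{s,s}$.
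The search has a natural cause.
If a large clique is added on a set of vertices that is independent in a $K_{s,s}$-free graph,
then any recovery algorithm has to remove most of this clique.
We do not know whether the dependence on $s$ can be moved out of the exponent of $n$.

\begin{problem}
Is there an algorithm, fixed parameter with respect to $s$ and $k$,
that recovers a $K_{s,s}$-free graph from its rank-$k$ perturbation
on all but a number of vertices bounded in terms of $s$ and $k$?
\end{problem}

\end{document}
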